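\documentclass[aps,prd,reprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\ts{\tilde s}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\bl{\boldsymbol\lambda}
\def\bA{\mathbf A}

\begin{document}

\title{Non-renormalization in Unimodular Gravity, and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-loop computation has suggested that Unimodular Gravity protects the cosmological constant from renormalization. We determine its local BRST cohomology in terms of that of General Relativity. At every loop order the cosmological counterterms, and no others, become removable by local redefinitions that involve a dilatation. In four dimensions the pure theory has no anomaly and needs only counterterms at least cubic in the Weyl tensor. We also prove a converse, which extends Weinberg's no-go theorem to vacua that are invariant only up to gauge transformations. If the flat vacuum of a local theory of gravity survives a shift of the vacuum energy, and its internal charges are Lorentz scalars, then the theory has a tower of ghosts at least as long as the unimodular one, and its linearized equations have an integration constant.
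\end{abstract}

\maketitle

\section{Introduction}

The most basic part of the cosmological constant problem is that vacuum energy ought to curve spacetime far more than is observed. In Unimodular Gravity (UG) the metric obeys $|\det g_{\mu\nu}|=1$, the gauge group is reduced to the volume preserving diffeomorphisms, and a constant added to the Lagrangian has no effect. The field equations are traceless. In $n$ dimensions, the Bianchi identity then implies that
\be\label{lhat}
\hat\lambda\equiv\frac1n\left[(n-2)M_P^{n-2}R+T\right]
\ee
is constant on each solution. This integration constant replaces the cosmological constant of General Relativity (GR).

\'Alvarez, Gonz\'alez-Mart\'in, Herrero-Valea and Mart\'in \cite{AGHM} computed the one-loop counterterm for $n=4$ and concluded that this constant is not renormalized. They argued that the same should hold at higher loops if there is no anomaly. Their argument discards terms such as $R^2$, which are constant on each solution but vary from one solution to another. Later work found the one-loop determinants of UG to be those of GR up to a global mode \cite{LOP,BN}, and formal path integral arguments extend this equivalence to all orders \cite{PS,BMPP}. These works do not classify the counterterms or the anomalies.

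Nor do they say whether some other mechanism could do the same job. Weinberg's theorem \cite{Weinberg} excludes the adjustment of vacuum energy by constant fields. It has been extended to quantum gravity \cite{Oda}, and to linear exchange with a positive spectral representation \cite{NP}. It leaves open the vacua whose fields are constant only up to gauge transformations, as in the covariant form of UG \cite{HT} and in local sequestering \cite{KPSZ}.

We begin in flat space, with a necessary condition for such a vacuum to be insensitive to vacuum energy (statement A). We then compute the BRST cohomology of the non-linear unimodular theory (statement B), and use it to control the counterterms to all orders (statement C).

Throughout, $n\geq3$, the signature is mostly plus, and $v=d^nx$. The BRST operator $s=(S,\cdot)$ of a master action $S$ acts on fields, ghosts and antifields, and $\ts=s+d$ raises the sum of ghost number and form degree by one. We shall often use the \emph{descent}, a consequence of the algebraic Poincar\'e lemma \cite{BBH,Anderson}: a local $n$-form that is $s$-closed modulo $d$ is the top component of an $\ts$-cocycle, and this cocycle is exact if and only if the form is $s$-exact modulo $d$. This holds at non-negative ghost number, and also for forms of positive degree in the field space differential $\delta$.

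\section{Flat space vacua}

Consider any local gauge theory with finitely many fields of ordinary statistics and a Poincar\'e invariant master action $S$. The number of derivatives is arbitrary, and the gauge algebra may be open or reducible. We ask only for a metric, built locally from the classical fields, and a ghost $c^\mu$, possibly composite, such that
\be\label{diff}
sg_{\mu\nu}=\mathcal L_cg_{\mu\nu},\qquad sc^\mu=c^\nu\pd_\nu c^\mu .
\ee
It follows that
\be\label{Theta}
\Theta\equiv\sqrt{|g|}\,(dx^0+c^0)\cdots(dx^{n-1}+c^{n-1})
\ee
obeys $\ts\Theta=0$, because the term $\pd_\mu c^\mu$ in the variation of $\sqrt{|g|}$ cancels against the variation of the ghosts. We write $\Theta_p$ for its $p$-form part. Thus $\Theta_n=\sqrt{|g|}\,v$ is the cosmological term, and
\be
\theta\equiv\Theta_0=\sqrt{|g|}\,c^0\cdots c^{n-1}.
\ee

Take a solution with $g_{\mu\nu}=\eta_{\mu\nu}$ which is invariant under proper Lorentz transformations about the origin. Let $P_k$ be the space of Taylor series at the origin for the variables of ghost number $k$. Linearizing $s$ about the solution gives maps $\ell:P_{k+1}\to P_k$ with $\ell^2=0$. We call the solution a \emph{flat vacuum} if translations belong to its unbroken gauge symmetries. That is, there are parameters $z_\mu\in P_1$, forming a Lorentz vector, with
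\be\label{transl}
\ell z_\mu=0,\qquad c^\nu(z_\mu)=\delta^\nu_\mu .
\ee
The fields themselves need not be constant.

For $k\geq1$ let $Z_k$ be $\ker\ell/\,\mathrm{im}\,\ell$ at $P_k$. Then $Z_1$ consists of the unbroken gauge symmetries, and the higher $Z_k$ are their analogues for ghosts for ghosts. A free $p$-form, for example, contributes the constant value of its last ghost to $Z_p$. We call an element of $Z_k$ \emph{internal} if $k\geq2$, or if $k=1$ and its vector field $c^\mu$ vanishes.

\medskip
\noindent\textbf{(A)} \emph{Suppose that the theory has a flat vacuum and that one of the following holds.}

\emph{(i) The cosmological term is $s$-exact modulo $d$, explicit dependence on $x$ being allowed.}

\emph{(ii) The vacuum and the $z_\mu$ can be deformed, to first order in $\rho$, into a flat vacuum of $S-\rho\int\sqrt{|g|}\,v$.}

\noindent\emph{Then for some $k\leq n-1$ the internal part of $Z_k$ contains a nonzero antisymmetric Lorentz tensor of rank $k+1$. In particular, if all internal elements are Lorentz scalars, then}
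\be\label{Zn}
Z_{n-1}\neq0 .
\ee

To prove this, assume that there is no such tensor. Let $\Xi$ be the Grassmann algebra on $n$ generators $\xi^\mu$ of ghost number one. We first construct a Lorentz covariant homomorphism $\varphi$ from local functions to $\Xi$ which preserves ghost number and obeys
\be\label{phi}
\varphi\circ s=0,\qquad \varphi(\theta)=\xi^0\cdots\xi^{n-1}\neq0 .
\ee
Such a map is fixed by its values $\varphi_k\in P_k\otimes\Xi^k$ on the variables of ghost number $k$ and their derivatives. It kills the antifields. We take $\varphi_0$ to be the vacuum and $\varphi_1=\xi^\mu z_\mu$, which gives the second equation in \eqref{phi}.

Put $D=\varphi\circ s$. It vanishes on variables of ghost number below $-1$ for degree reasons. It vanishes at ghost number $-1$ by the field equations, and at ghost number $0$ by \eqref{transl}. Suppose that it vanishes on all variables of ghost number less than $k$, a condition which involves only $\varphi_0,\dots,\varphi_k$. With $\varphi_{k+1}=0$, its values at ghost number $k$ form a Lorentz invariant element $O_k\in P_k\otimes\Xi^{k+1}$. For a variable $y$ of ghost number $k-1$, the identity $s^2=0$ gives
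\be
0=D(sy)=\sum_{y'}D(y')\,\varphi\!\left(\frac{\pd (sy)}{\pd y'}\right).
\ee
The first factor vanishes if $y'$ has ghost number below $k$, and the second if it has ghost number above $k$. What remains is $\ell O_k=0$.

Hence $O_k$ defines an antisymmetric tensor of rank $k+1$ in $Z_k$. For $k=1$ it is internal, since $\varphi$ kills $c^\nu\pd_\nu c^\mu$ and all its derivatives. By assumption the tensor is zero, so $O_k=-\ell\varphi_{k+1}$ for some $\varphi_{k+1}$. We make $\varphi_{k+1}$ invariant by projecting each Taylor order onto Lorentz singlets, which commutes with $\ell$. With this choice $D$ vanishes at ghost number $k$. The process ends at $k=n-1$ because $\Xi^{n+1}=0$, and \eqref{phi} follows.

In case (i) the descent gives $\theta=s\eta$ for a local function $\eta$. Setting $x=0$ and applying $\varphi$ contradicts \eqref{phi}.

In case (ii) the perturbed BRST operator is $s-\rho X$, where $X=(\int\Theta_n,\cdot)$ anticommutes with $s$. We repeat the construction modulo $\rho^2$. At each step we first remove the $\rho$-independent part of $O_k$. The coefficient of $\rho$ is then annihilated by the unperturbed $\ell$, and is removed in the same way. The result is a homomorphism $\varphi+\rho Y$, where $Y$ is a derivation at $\varphi$ and
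\be\label{Y}
Y\circ s=\varphi\circ X .
\ee

To see that this is impossible we use the descent of the antibracket two-form, a device taken from \cite{presymp}. Since $s$ is Hamiltonian, $\omega_n=\delta\Phi^*_A\,\delta\Phi^A\,v$ is $s$-closed modulo $d$. It extends to an $\ts$-cocycle $\omega=\omega_n+\dots+\omega_0$. Both $i_X\omega$ and $\delta\Theta$ are $\ts$-cocycles. By the definition of $X$, their top components agree up to a sign and a total derivative. The cocycles therefore agree up to that sign and an exact term, and in form degree zero
\be\label{omega}
s\omega_0=0,\qquad i_X\omega_0=\pm\delta\theta+s\eta ,
\ee
where $\eta$ is now a one-form in field space.

Because $s$ vanishes at $\varphi$, it acts there on forms through its linearization. For derivations $U,V$ at $\varphi$,
\begin{align}
(s\eta)(V)&=\pm\,\eta(V\circ s),\\
(s\omega_0)(U,V)&=\pm\,\omega_0(U\circ s,V)\pm\omega_0(U,V\circ s).\nonumber
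\end{align}
Take $U=Y$ and $V=\varphi\circ N$, where $N$ is the ghost number operator. Then $V\circ s=0$, and \eqref{Y} and \eqref{omega} give
\be
0=\omega_0(\varphi\circ X,V)=\pm\,\delta\theta(V)=\pm\, n\,\varphi(\theta).
\ee
This contradicts \eqref{phi}, and (A) is proved. The vector $V$, which rescales the $\xi^\mu$, does the work of the $GL(n)$ transformation in Weinberg's argument.

The hypothesis leading to \eqref{Zn} is a classical counterpart of the Coleman--Mandula theorem. It holds for Yang--Mills fields and ordinary $p$-forms, whose global parameters are constants. Equation \eqref{Zn} says that there are ghosts of ghost number $n-1$, so the gauge symmetry is reducible at least $n-2$ times.

It also yields an integration constant. Let $0\neq z\in Z_{n-1}$, and let $C^*$ be the antifields of those ghosts, which have antifield number $n$. The Koszul--Tate differential $\delta_{KT}$ of the linearized theory is the adjoint of $\ell$. Hence $z\cdot C^*\,v$ is a nontrivial class in $H^n_n(\delta_{KT}|d)$. Under the usual regularity conditions, this group is isomorphic to the space of local functions that are constant on each solution, modulo those that take the same value on all solutions \cite{BBH}. The linearized equations therefore have a conserved scalar, as UG has \eqref{lhat}.

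The bound is attained. UG satisfies both (i) and (ii), since $\sqrt{|g|}=1$, and its ghosts stop at ghost number $n-1$, as we now recall.

\section{The non-linear theory}

From now on GR means the Einstein--Hilbert action minimally coupled to Yang--Mills fields, scalars and spinors, with the master action $S_{GR}$ of \cite{EYM}. We take $n\geq4$, or $n=3$ without vector fields.

We give weight $1$ to a derivative, $0$ to the bosonic fields and $1/2$ to spinors. The ghost $c^\mu$ and the Yang--Mills ghosts have weight $-1$, Lorentz ghosts have weight $0$, and the antifield of a variable of weight $w$ has weight $2-w$. Masses and matter couplings are formal parameters, with the positive weights that make the Lagrangian homogeneous of weight $2$. Then $s$ preserves weight. Local functions are formal power series in the undifferentiated bosonic fluctuations, and polynomials in everything else.

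The ghosts for ghosts of UG are known \cite{DK,ES,KNO}. It is convenient to obtain them from the Henneaux--Teitelboim action \cite{HT}, written in the manner of \cite{AKSZ}. Introduce $p$-forms $A_p$ of ghost number $n-1-p$ and $\lambda_p$ of ghost number $-p$, for $0\leq p\leq n$. Their components have weights $p-n$ and $p+2$, and $\lambda_p$ is conjugate to $A_{n-p}$. With $\bA=\sum A_p$ and $\bl=\sum\lambda_p$, put
\be\label{SHT}
S_{HT}=S_{GR}+\int\bl\,(d\bA-\Theta).
\ee
The antibracket is normalized so that
\be
\ts\bl=0,\qquad\ts\bA=\Theta .
\ee
The master equation reduces to $\int d(\bl\Theta)=0$.

Let $\sigma=\log\sqrt{|g|}$, and let $\alpha$ be an $(n-1)$-form linear in $x$ with $d\alpha=v$. Set to zero $\sigma^*$, $A_n$, $c^*$ and $A_{n-1}-\alpha$. The equations of the conjugate variables $\sigma,\lambda_0,c,\lambda_1$ can then be solved algebraically. Two of them determine $\lambda_0$ and $\lambda_1$, and the other two read
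\be\label{constr}
\sigma=0,\qquad\Theta_{n-1}=dA_{n-2}.
\ee
Eliminating such auxiliary fields preserves the master equation, and the new BRST operator is the restriction of the old one \cite{DGH}. The result is the master action $S_{UG}$. It contains no explicit $x$. By \eqref{constr}, $c^\mu$ is the divergence of an antisymmetric tensor, and the ghosts transform as
\be\label{tower}
sA_p=-dA_{p-1}+\Theta_p,\qquad0\leq p\leq n-2,
\ee
with $A_{-1}=0$. For $n=4$ this is the tower of \cite{KNO}. Adding the Weyl symmetry of \cite{AGHM} only adds trivial pairs.

Let $\cG$ be the algebra of local functions of GR with action $S_{GR}-\lambda\int\sqrt{|g|}\,v$, where $\lambda$ is a constant parameter of weight $2$. Denote its $s$-cohomology at ghost number $k$ by $H^k$. The groups $H^n$ and $H^{n+1}$ classify the counterterms and the anomalies of GR \cite{EYM}.

\medskip
\noindent\textbf{(B)} \emph{Among Poincar\'e invariant local forms, the counterterms and the anomalies of UG are classified by $H^n$ and $H^{n+1}$. If polynomial dependence on $x$ is allowed, the $\ts$-cohomology of UG is, in every degree, the cohomology of}
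\be\label{model}
\cG[B],\qquad sB=\theta,
\ee
\emph{where $B$ is a single generator of degree $n-1$. The counterterms are then classified by}
\be\label{quot}
H^{0,n}_{UG}(s|d)\simeq H^n\big/\{\theta f(\lambda)\},
\ee
\emph{where $f$ runs over all polynomials, with coefficients depending on the masses and couplings.}
\medskip

A generator which makes the volume form exact was used in \cite{DDG} to construct the classical Henneaux--Teitelboim theory. That the integration constant is a BRST cocycle of the reducible complex was shown in \cite{KL}. Statement (B) says that these two elements account for the whole difference between UG and GR.

We first remove the tower. Let $\cU$ be the algebra of local functions of UG. Let $\cT$ be the subalgebra in which the $A_p$ occur only through $c^\mu$ and its derivatives, which are subject only to $\pd_\mu c^\mu=0$. By the Poincar\'e lemma for Taylor series, the $A_p$ and their derivatives split into three sets: the undifferentiated $A_0$, the $dA_p$ with their derivatives, and complements $u_p$ for $p\geq1$. The linear term in \eqref{tower} maps the $u_p$ bijectively onto the independent derivatives of $dA_{p-1}$, while $\Theta_p$ and $dA_{n-2}$ have coefficients in $\cT$. Hence $\cU$ is the tensor product of $\cT[A_0]$ with the free algebra on the pairs $(u_p,su_p)$, and the pairs drop out of the $s$-cohomology.

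Now adjoin to the forms over $\cT$ an abstract generator $B$, and map it into the forms over $\cU$ by
\begin{align}
B&\mapsto A_0+\dots+A_{n-2}+\alpha,&\ts B&=\Theta,\label{Bx}\\
B&\mapsto A_0+\dots+A_{n-2},&\ts B&=\Theta-v.\label{B0}
\end{align}
The first line is used when $x$ is allowed, and the second when it is not. Both maps commute with $\ts$. Filtering by form degree reduces them to the inclusion $\cT[A_0]\subset\cU$, so they are isomorphisms in $\ts$-cohomology.

Next we compare $\cT$ with $\cG$. Let $\cA$ be generated by the variables of GR, the components of $\bl$, and their derivatives. It is closed under the BRST operator of \eqref{SHT}, and it has two quotients,
\be\label{zigzag}
\cG\longleftarrow\cA\longrightarrow\cT .
\ee
For the left arrow, $s\bl=-d\bl$ and the Poincar\'e lemma arrange all components and derivatives of $\bl$ into pairs $(u,su)$, except the undifferentiated $\lambda_0\equiv\lambda$. Dividing by these pairs gives $\cG$. For the right arrow, take as $u$ the variables $\sigma$, $\sigma^*$, $c^*$ and their derivatives. Their variations can replace $\pd_\mu c^\mu$, $\lambda_0$, $\lambda_1$ and their derivatives as free generators. Dividing by these pairs gives $\cT$.

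In both cases the ideal $I$ generated by the pairs is acyclic, by the standard argument \cite{BBH,Brandt}. Let $\kappa$ be the derivation with $\kappa(su)=u$ which vanishes on the other generators. The operator $s\kappa+\kappa s$ counts the factors $u$ and $su$, up to terms that increase their number. It commutes with $s$ and is inverted on $I$ by a geometric series. The series is a local function, because at fixed weight the only member of a pair that can occur to an unbounded power is the undifferentiated $\sigma$.

Both arrows in \eqref{zigzag} are thus isomorphisms in $s$-cohomology. They commute with $d$ and preserve $\Theta$ and $v$. Filtering by form degree, and then by the power of $B$, shows that $\cT$ may be replaced by $\cG$ in \eqref{Bx} and \eqref{B0}.

In $\cG$ one has $\{s,\pd/\pd c^\mu\}=\pd_\mu$ on the fields and antifields. The substitution $c\to c+dx$ therefore identifies $\ts$ with $s+dx^\mu\pd/\pd x^\mu$, and $\Theta$ with $\theta$. When $x$ is allowed, the pairs $(x,dx)$ drop out, and we obtain \eqref{model}. For even $n$ we have $B^2=0$, and the result is an exact sequence of Gysin type,
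\be
\cdots\to H^{k-n}\xrightarrow{\ \theta\ }H^k\to H^k_{UG}(\ts)\to H^{k-n+1}\xrightarrow{\ \theta\ }\cdots
\ee

To go further we need the lowest $H^k$, and it is enough to know them when all parameters vanish. Indeed, let $t$ be a parameter, and let two cocycles $a$ and $a_0$ be cohomologous at $t=0$. Then
\be\label{lift}
a=a_0+sb+t\,a',
\ee
where $a'$ is a cocycle of lower weight. Weights in $\cG$ are bounded below, so the iteration stops. Treating the parameters one at a time, we see that cocycles which span $H^k$ at vanishing parameters span it over the polynomials in the parameters.

At vanishing parameters, $H^k$ is zero for $k<0$, and for $0\leq k<n$ it is the group of conserved $k$-forms. Apart from the constants there are none with $k<n-2$, and those with $k=n-2$ come from free abelian vector fields \cite{EYM,BBH}. The additional classes of \cite{EYM} that reflect the topology of the space of vielbeins do not occur for formal power series. Thus
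\be\label{low}
H^{k<0}=0,\qquad H^0=\{f(\lambda)\},\qquad H^1=0 .
\ee
Filter \eqref{model} by the power of $B$. By \eqref{low}, the only classes of degree at most $n$ that contain $B$ are $Bf(\lambda)$, and their differential is $\theta f(\lambda)$. This proves \eqref{quot}.

When $x$ is not allowed, the cohomology before adjoining $B$ is the product of $H$ with the constant forms. Rigid Lorentz transformations act trivially on $H$, since they are anticommutators of $s$ with derivatives with respect to $\pd_\mu c^\nu$ and the Lorentz ghosts. The invariant part is therefore $H\oplus vH$. Filtering by the power of $B$, the first differential is
\be
B^ma\mapsto mB^{m-1}(\theta-v)\,a .
\ee
If $m\geq1$ and the degree is at most $n+1$, then $a\in H^j$ with $j\leq2<n$, and the term $va$ makes this map injective. What survives in degrees $k=n,n+1$ is $(H^k\oplus vH^{k-n})/(\theta-v)H^{k-n}\simeq H^k$. This completes the proof of (B).

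The correspondence is simple on ordinary counterterms. If $L$ is a gauge invariant scalar built from the classical fields, $\Theta L$ is a cocycle over $\cA$, so $\theta L$ corresponds to $\int L\,v$. If $L$ is a covariant combination of the field equations, $\theta L$ is exact: one replaces the equations by their antifields. Since $\lambda-\hat\lambda$ is the trace of the Einstein equations, $\theta f(\lambda)$ corresponds to $\int f(\hat\lambda)\,v$. These are what we call cosmological counterterms.

\section{Quantum corrections to all orders}

We work in the usual framework of perturbative renormalization, with a local Poincar\'e invariant gauge fixing such as that of \cite{KNO}, and we take the quantum action principle for granted. Gauge fixing does not change the cohomology. The lowest order violation of the Slavnov--Taylor identity is a local cocycle of ghost number one. When it can be removed, the remaining divergences and ambiguities at that order are local cocycles of ghost number zero. The invariant counterterms build up a formal series \cite{GW,BBH}
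\be\label{bare}
S_\hbar=S_{UG}+O(\hbar),\qquad(S_\hbar,S_\hbar)=0 .
\ee

Statement (B) therefore applies at every loop order, with matter included. UG has no candidate anomaly beyond those of GR. Any cosmological counterterm, such as $m^4$, $m^2\hat\lambda$ or $\hat\lambda^2$, is absorbed by a canonical transformation at the order where it appears, and no other counterterm of GR becomes removable. For pure gravity the outcome can be written down completely.

\medskip
\noindent\textbf{(C)} \emph{Pure UG has no perturbative gauge anomaly for $n=3,4$. For $n=4$, a canonical transformation, local and polynomial in $x$ at each order, brings any local solution of \eqref{bare} to the form}
\be\label{normal}
S_{UG}+\int d^4x\;L_3(R,W,\nabla W,\dots),
\ee
\emph{where every term of the scalar $L_3$ is at least cubic in the Weyl tensor $W$ and its derivatives. For $n=3$, every parity invariant solution is equivalent to $S_{UG}$ itself.}
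\medskip

We start from the classification of \cite{EYM} for pure gravity with $\lambda=0$. For $n=3,4$ there is no candidate anomaly. The counterterms are the scalars $L$ built from the curvature and its covariant derivatives, together with the Chern--Simons term when $n=3$. These are cocycles for every $\lambda$. By \eqref{lift} they span $H^n$ over the polynomials in $\lambda$, and $H^{n+1}=0$. With (B), this proves the absence of anomalies.

The field equations replace the Ricci tensor by a multiple of $\lambda g_{\mu\nu}$. For $n=3$ every scalar $L$ then becomes a function $f(\lambda)$. Only the parity odd Chern--Simons classes survive in \eqref{quot}.

For $n=4$ the reduction is similar to the one Anselmi made in GR \cite{Anselmi}. On an Einstein space, the independent derivatives of the Weyl spinor are the totally symmetric spinors $\Psi_k$, of spin $(\frac k2+2,\frac k2)$, and their conjugates \cite{Penrose}. No scalar is linear in them. The only quadratic scalars are $\Psi_k\cdot\Psi_k$ and their conjugates. For $k\geq1$ write
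\be
\Psi_k\cdot\Psi_k=\Psi_k\cdot\nabla\Psi_{k-1}
\ee
and integrate by parts. By spin and weight, the linear part of the divergence of $\Psi_k$ is a multiple of $\lambda\Psi_{k-1}$. This lowers $k$ by one, up to terms at least cubic in $W$.

At $k=0$ we are left with $W\widetilde W$, which is the Pontryagin density, and with $W^2$, which on shell equals $E_4-R^2/6$. The Pontryagin density and the Euler density $E_4$ are locally total derivatives. They remain so when multiplied by powers of $\lambda$, which is a constant in $\cG$. Every class of $H^4$ is therefore of the form $\theta\,[f(\lambda)+L_3]$, and inside $L_3$ we may trade $\lambda$ for $R$. By \eqref{quot}, every cocycle $\Delta$ of UG at ghost number zero, even one that depends on $x$, is then
\be\label{Delta}
\Delta=\int d^4x\,L_3+(S_{UG},K)
\ee
for some local functional $K$.

Suppose now that $S_\hbar$ has the form \eqref{normal} up to a term $\hbar^m\Delta$ and higher orders. Any action of the form \eqref{normal} solves the master equation exactly, because $\int L_3$ is gauge invariant and free of antifields. Hence $\Delta$ is a cocycle. The canonical transformation generated by $\hbar^mK$, with the appropriate sign, removes the last term of \eqref{Delta}. Induction on $m$ proves (C) for $n=4$. For $n=3$ the same induction applies with $L_3=0$, taking the parity even part of $K$ at each step.

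It is instructive to see the redefinition at lowest order. Let $E_{\mu\nu}$ be the traceless Ricci tensor, so that $\nabla^\nu E_{\mu\nu}=\frac{n-2}{2n}\pd_\mu R$. Since $\sqrt{|g|}=1$, two integrations by parts give
\begin{align}
\int f(R)\,v&=-\frac1n\int f'(R)\,x^\mu\pd_\mu R\;v\nonumber\\
&=\frac{2}{n-2}\int E^{\mu\nu}\,\nabla_\mu\!\left(f'(R)\,g_{\nu\rho}x^\rho\right)v .
\end{align}
A correction $R\to R+f(R)$ is thus a traceless shift of the metric. On a solution the shift is a dilatation of the coordinates, combined with the constant rescaling that restores the determinant. It relabels the solutions by
\be
R\to R-\frac{2}{n-2}\,f'(R)\,R .
\ee
The vacuum energy $f(0)$ does not enter, and $R=0$ is a fixed point.

In four dimensions $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}=E_4+4E_{\mu\nu}E^{\mu\nu}$. The one-loop counterterm of \cite{AGHM} is therefore locally trivial whatever its coefficients, in agreement with the absence of four-derivative terms in \eqref{normal}. At two loops, with six derivatives, the only parity even term is the operator $W^3$ of Goroff and Sagnotti \cite{GS}. The essential two-loop divergence about any Einstein space is thus fixed by the Ricci-flat one. At all orders, every space of constant curvature solves the equations of \eqref{normal}, with the classical linearized equations and the classical Planck mass.

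In GR the situation is different. There all internal $Z_k$ of the pure theory vanish, and (A) shows that the vacuum energy cannot be removed by any local redefinition, even one that depends on $x$.

\section{Conclusions}

The non-renormalization proposed in \cite{AGHM} holds to all loop orders in a precise sense: the essential counterterms of UG are those of GR modulo the cosmological ones. For the pure four-dimensional theory, the absence of anomalies no longer has to be assumed. Conversely, a local theory with scalar internal charges can protect a flat vacuum only if, like UG, it has ghosts of ghost number $n-1$, and with them an integration constant at the linear level.

These results have definite limits. The redefinitions in \eqref{quot} and (C) use dilatations, so they are not available on a closed manifold of fixed volume. Without them the first part of (B) is the relevant statement, in accord with Benedetti's observation that Newton's constant is then essential \cite{Benedetti}. Statement (A) does not cover vacua that need a rigid symmetry to compensate translations, or that break them as in \cite{Fab}. Nor does it cover supergravity, where \eqref{diff} is modified. Finally, nothing here selects the observed value of the integration constant.

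\end{document}
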